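\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\p}{\vspace{6pt}\noindent}
\newcommand{\res}{\operatorname{res}}
\newcommand{\D}{{\cal D}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Momentum conservation and integrability\\[4pt] for defects in the Boussinesq equation}\\
\vspace{1cm}
{\bf ABSTRACT}
\end{center}

\begin{quote}
The aim of this paper is to relate momentum conservation to integrability, in both directions, for defects in equations of Boussinesq type. Any finite array of the defects found by Corrigan and Zambon is shown to have infinitely many independent conserved charges, in involution for the equal-time Poisson bracket defined by the action. The charges give a selection rule for the capture, emission and reflection of solitons. Conversely, the nonlinearities and the defect Lagrangian are left arbitrary, with any number of auxiliary fields and time derivatives. To all orders in perturbation theory about a regular rest state, a momentum-conserving defect is either invisible, or joins two linear equations, or joins two identical Boussinesq equations and acts as a chain of the known defects, possibly with complex parameters. For the perturbed equation used to model nerve pulses only the first possibility remains.
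\end{quote}

\section{Introduction}

Boussinesq's equation for shallow water waves was among the first to be given a Lax pair \cite{z} and multi-soliton solutions \cite{h}, and it is unusual in that its solitons may merge or split \cite{bz,rs}. With an extra nonlinear term it has been proposed as a model of pulses in nerves \cite{hj,l}. Prompted by that application, Corrigan and Zambon \cite{cz} joined two Boussinesq fields at a point and found sewing conditions that conserve both energy and momentum. They left open whether the resulting system is integrable, why its defect can reflect and emit solitons, and what survives for the nerve equation.

\p Lagrangian defects of this kind originate in \cite{bcz} and were extended to non-relativistic models in \cite{cz05}. For models with $2\times2$ Lax pairs, higher charges follow from reading the sewing conditions as a frozen B\"acklund transformation \cite{c} (see \cite{abco} for a recent example). Involution is more delicate. It has been approached by giving the defect variables $r$-matrix brackets \cite{hk,ad}, and by replacing the equal-time bracket with an equal-space one \cite{ck}. The expectation that momentum conservation by itself enforces integrability has been tested for prescribed forms of the defect Lagrangian, without auxiliary fields (type I) and with them (type II) \cite{bcz,cz09,bb,b,cz18}. The form matters: the Tzitz\'eica model has a defect of type II but none of type I \cite{cz09}.

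\p The purpose here is twofold. The first is to prove that the defect of \cite{cz} is integrable, using the equal-time symplectic form supplied by its own action. The second is to classify momentum-conserving defects for a general nonlinearity without prescribing the form of the defect Lagrangian. The classification adapts an idea of Zakharov and Schulman \cite{zs}, who showed that extra conservation laws force resonant amplitudes to vanish. Here the transmission factor of the defect takes the place of the extra conservation law.

\p The paper is arranged as follows. Section 2 fixes conventions and recalls the Boussinesq hierarchy. Integrability is established in section 3, and applied to solitons in section 4. The classification occupies section 5. The two main results are stated in full in sections \ref{sum1} and \ref{sum2}, and section 6 discusses their limits.

\section{The Boussinesq equation and its hierarchy}

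By rescaling $x$, $t$ and $u$, the constants of \cite{cz} may be set to $\kappa=1$, $c^2=1/3$, $\lambda=-6$. The Lagrangian density and field equation are then
\begin{equation}\label{bq}
{\cal L}=\tfrac32u_t^2-\tfrac12u_x^2+2u_x^3-\tfrac12u_{xx}^2,\qquad
{\rm Bq}[u]\equiv 3u_{tt}-u_{xx}+6(u_x^2)_x+u_{xxxx}=0 .
\end{equation}
A linear wave $e^{Kx+\omega t}$ has $\Delta(K,\omega)\equiv K^4-K^2+3\omega^2=0$. This is solved by
\begin{equation}\label{ab}
K=b-a,\qquad \omega=b^2-a^2,\qquad a^2+ab+b^2=\tfrac14 .
\end{equation}
Thus $a$ and $b$ are two roots of a cubic $k^3-k/4=\ell$, and $\ell$ will be called the \emph{level} of the wave. Hirota's multi-soliton solution \cite{h} is $u=\partial_x\ln\tau$, where
\begin{equation}\label{hirota}
\tau=\sum_J\ \prod_{i\in J}e_i\,e^{K_ix+\omega_it}\prod_{i<j\in J}S_{ij},\qquad
S_{ij}=\frac{(a_i-a_j)(b_i-b_j)}{(a_i-b_j)(b_i-a_j)},
\end{equation}
the $e_i$ are constants and $J$ runs over subsets of the labels. Being an algebraic identity, it holds for complex parameters whenever the $S_{ij}$ are finite. A single soliton has real $a<b$ and velocity $-(a+b)$, the third root of its cubic.

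\p The remainder of this section is standard \cite{z,d}, but the precise formulae are needed. With $\partial=\partial_x$, equation \eqref{bq} is equivalent to $L_t=[\partial^2+2u_x,L]$, where
\[
L=\partial^3+(3u_x-\tfrac14)\,\partial+\tfrac32(u_{xx}+u_t).
\]
There is a unique pseudo-differential operator $\Lambda=\partial+u_x\partial^{-1}+\frac12(u_t-u_{xx})\partial^{-2}+\dots$ with $\Lambda^3-\Lambda/4=L$. Put
\[
\Lambda^n=A_n+r_n\partial^{-1}+\tilde r_n\partial^{-2}+\dots,
\]
where $A_n$ is a differential operator and $r_n=\res\Lambda^n$. The $r_n$ and $\tilde r_n$ are polynomials in $u_x,u_t$ and their $x$-derivatives. They have no constant term, because $\Lambda=\partial$ for constant $u$. Also $r_1=u_x$, $r_2=u_t$ and $A_2=\partial^2+2u_x$.

\p The residue of $\partial_t\Lambda^n=[A_2,\Lambda^n]$ gives $\partial_tr_n=\partial_x^2r_n+2\partial_x\tilde r_n$, while $[A_n,L]=3(\partial_xr_n)\partial+3(\partial_x^2r_n+\partial_x\tilde r_n)$. Hence the vector fields
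\begin{equation}\label{flows}
X_nu=r_n,\qquad X_nu_t=\partial_tr_n\qquad\hbox{satisfy}\qquad X_nL=[A_n,L].
\end{equation}
They commute with $\partial_x$, and $X_2=\partial_t$. The residue of a commutator is a total derivative, so
\begin{equation}\label{flux}
X_mr_n=\res[A_m,\Lambda^n]=\partial_xj_{mn},
\end{equation}
with $j_{mn}$ also free of a constant term. Finally, set
\[
h_n=\frac{6\,r_{n+3}}{n+3}-\frac{r_{n+1}}{2(n+1)},\qquad \vartheta[u]=3u_t\,\delta u .
\]
Up to total derivatives,
\[
\delta h_n\simeq2\res(\delta L\,\Lambda^n)\simeq 3r_n\delta u_t+3(\partial_xr_n+2\tilde r_n)\,\delta u_x\simeq3(r_n\delta u_t-\partial_tr_n\,\delta u).
\]
In other words, with $\iota$ denoting contraction,
\begin{equation}\label{ham}
\delta h_n+\iota_{X_n}\delta\vartheta=\partial_x\eta_n .
\end{equation}
The local one-form $\eta_n$ vanishes at infinity when $u_x$, $u_t$ and their variations decay and $\delta u$ is bounded.

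\section{Integrability of the defect}

Let $u$ be the field for $x<x_0$ and $v$ the field for $x>x_0$. Both are taken to be smooth up to the defect, with $u_x,u_t,v_x,v_t$ and their derivatives decaying rapidly at infinity, locally uniformly in time. Introduce two real parameters $y_0,\zeta$ and write
\[
y=y_0+v-u,\qquad R(y)=y^3-\tfrac14y-\zeta .
\]
The defect Lagrangian of \cite{cz} is $\D=Fu_t+Gv_t+H$, where
\begin{equation}\label{D}
\begin{split}
F&=u_x+2v_x+\tfrac32y^2,\qquad G=2u_x+v_x+\tfrac32y^2,\\
H&=2y(u_x^2+u_xv_x+v_x^2)+2R(y)(u_x+v_x)+4\int_0^ysR(s)\,ds .
\end{split}
\end{equation}
In the notation used there, $\alpha=1$, $\sigma=2y$, $\rho=2R$ and $f=g=\frac32y^2$. (This solves the constraint $f_v-g_u=\sigma/c^2$; the sample solution printed in the preprint is too large by a factor of two.) The choice $\alpha=-1$ gives $-\D$ with $u$ and $v$ interchanged. The two choices will be labelled $\epsilon=\pm1$. It suffices to treat $\epsilon=+1$, since the other case follows by interchanging the fields and reversing the sign of every defect term.

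\subsection{The sewing conditions and their derivatives}

The sewing conditions state that the following vanish at $x_0$:
\begin{equation}\label{sew}
\begin{split}
B_1&=u_{xx}-u_t-2v_t-2y(2u_x+v_x)-2R,\\
B_2&=v_{xx}+2u_t+v_t+2y(u_x+2v_x)+2R,\\
C_1&=u_{xxx}-u_x+6u_x^2-u_{xt}-2v_{xt}-6yv_t-H_y,\\
C_2&=v_{xxx}-v_x+6v_x^2+2u_{xt}+v_{xt}-6yu_t-H_y .
\end{split}
\end{equation}
Two useful combinations are
\begin{equation}\label{comb}
\begin{split}
B_+&\equiv B_1+2B_2=u_{xx}+2v_{xx}+3u_t+6yv_x+2R,\\
B_-&\equiv 2B_1+B_2=2u_{xx}+v_{xx}-3v_t-6yu_x-2R .
\end{split}
\end{equation}
With $Z=H_{yu_x}B_1+H_{yv_x}B_2$, there are four identities, valid for arbitrary $u$ and $v$:
\begin{equation}\label{ids}
\begin{aligned}
\partial_xB_1&=C_1-2yB_-,&\qquad \partial_xC_1&={\rm Bq}[u]-\partial_tB_+-Z,\\
\partial_xB_2&=C_2+2yB_+,&\qquad \partial_xC_2&={\rm Bq}[v]+\partial_tB_--Z .
\end{aligned}
\end{equation}
The left pair follow on substituting $4R'=12y^2-1$. The right pair reduce to
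\[
\partial_x(6yv_t+H_y)-\partial_t(6yv_x+2R)=\partial_x(6yu_t+H_y)-\partial_t(6yu_x+2R)=Z .
\]
The first equality is $\partial_x(yy_t)=\partial_t(yy_x)$. For the second, eliminate $u_{xx},v_{xx}$ in favour of $B_1,B_2$. The remaining terms, proportional to $u_t$, $v_t$, $R$, $yR'$ and $y$, then cancel separately.

\p A smooth solution satisfies the sewing conditions together with all their time derivatives. The phase space ${\cal M}$ is defined as the set of Cauchy data obeying these constraints, with higher time derivatives eliminated by the field equations. By \eqref{ids}, the ideal generated by the constraints is closed under $\partial_x$, so it contains every $\partial_x^jB_i$. Conversely, the ideal generated by the $\partial_x^jB_i$ contains $C_1,C_2$ and $\partial_tB_\pm$, so it is closed under $\partial_t$. The two ideals are therefore equal, and ${\cal M}$ is defined by
\begin{equation}\label{M}
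\partial_x^jB_1=\partial_x^jB_2=0\quad\hbox{at }x_0,\qquad j=0,1,2,\dots,
\end{equation}
all derivatives being one-sided.

\p By \eqref{comb}, these conditions simply determine the $x$-derivatives of $u_t$ and $v_t$, and leave those of $u$ and $v$ free. Local quantities at the defect thus belong to the free polynomial algebra $\mathfrak B$ generated by $u,v,u_x,v_x,u_{xx},v_{xx},\dots$. Examining the highest derivative present gives a fact that will be used twice:
\begin{quote}
$(*)$ An element of $\mathfrak B$ annihilated by $\partial_x$ is a constant, and a one-form over $\mathfrak B$ annihilated by $\partial_x$ is zero.
\end{quote}
The defect is said to be \emph{at rest} when all derivatives of the fields vanish there, which requires $R(y)=0$. A real cubic has a real root, so such a state always exists.

\subsection{Factorising the Lax operator}

Define $\Gamma=\partial-y$ and $M=\partial^2+y\partial+u_x+2v_x+y^2-\frac14$. Multiplying out gives
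\begin{equation}\label{fact}
L[u]-\zeta=M\Gamma+\tfrac12B_+,\qquad L[v]-\zeta=\Gamma M-\tfrac12B_- .
\end{equation}
Hence $B_1=B_2=0$ is the classical Darboux--B\"acklund transformation that exchanges the factors of $L-\zeta$ \cite{hs,d}. A connection of this kind was anticipated in \cite{cz}. Over $\mathfrak B$ it follows that $L[v]=\Gamma L[u]\Gamma^{-1}$, and by uniqueness $\Lambda[v]=\Gamma\Lambda[u]\Gamma^{-1}$.

\p The next step is to check that every $X_n$ is tangent to ${\cal M}$. Over $\mathfrak B$,
\[
A_n[v]\Gamma-\Gamma A_n[u]=\Gamma(\Lambda[u]^n-A_n[u])-(\Lambda[v]^n-A_n[v])\Gamma .
\]
The left side is a differential operator and the right side has order at most zero. Both therefore equal $r_n[u]-r_n[v]=X_n\Gamma$. Now apply $X_n$ to \eqref{fact}, use \eqref{flows}, and only then impose \eqref{M}. The result is
\[
\tfrac12X_nB_+=Y\Gamma,\qquad -\tfrac12X_nB_-=\Gamma Y,\qquad Y=A_n[u]M-MA_n[v]-X_nM .
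\]
A non-zero differential operator $Y$ would give $Y\Gamma$ positive order, whereas $X_nB_+$ is a function. Thus $Y=0$ and $X_nB_\pm=0$. Since $X_n$ commutes with $\partial_x$, it preserves all of \eqref{M} and acts on $\mathfrak B$.

\subsection{Higher charges}

For any operator $O$, $\res[\partial-y,O]=\partial_x\res O$. Taking $O=\Lambda[u]^n\Gamma^{-1}$ gives
\begin{equation}\label{dn}
r_n[v]-r_n[u]=\partial_xd_n\quad\hbox{in }\mathfrak B,\qquad d_n=\res\left(\Lambda[u]^n\,\Gamma^{-1}\right).
\end{equation}
Writing $y=\psi_x/\psi$, so that $\Gamma^{-1}=\psi\,\partial^{-1}\psi^{-1}$, this is $d_n=(A_n[u]\psi)/\psi$. For example, $d_1=y$ and $d_2=y^2+u_x+v_x$, and a defect at rest has $d_n=y^n$. Define
\begin{equation}\label{Q}
Q_n=\int_{-\infty}^{x_0}r_n[u]\,dx+d_n\big|_{x_0}+\int_{x_0}^\infty r_n[v]\,dx .
\end{equation}
By \eqref{flux}, $X_mQ_n$ is the value at $x_0$ of $j_{mn}[u]+X_md_n-j_{mn}[v]$. By \eqref{flux} and \eqref{dn}, this element of $\mathfrak B$ is annihilated by $\partial_x$, so it is a constant by $(*)$. It vanishes for a defect at rest, where $X_m$ and $j_{mn}$ both vanish. Therefore
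\begin{equation}\label{XQ}
X_mQ_n=0\qquad\hbox{for all }m,n\geq1 .
\end{equation}
The case $m=2$ says that every $Q_n$ is conserved.

\p The same formula evaluates the densities on a soliton. Take $\zeta=\ell$ and
\begin{equation}\label{ex}
u=0,\qquad y=\psi_x/\psi,\qquad \psi=e^{ax+a^2t}(1+E),\qquad E=e_1e^{Kx+\omega t}.
\end{equation}
Then $B_+=2(\psi_{xxx}-\frac14\psi_x-\zeta\psi)/\psi$ and $B_1+B_2=\partial_x((\psi_{xx}-\psi_t)/\psi)$ vanish identically. Hence the soliton $v$ has
\begin{equation}\label{solch}
r_n[v]=\partial_x\,\frac{a^n+b^nE}{1+E},\qquad \int_{-\infty}^\infty r_n[v]\,dx=b^n-a^n .
\end{equation}
The term linear in $E$ shows that the linearisation of $X_n$ multiplies the wave \eqref{ab} by $b^n-a^n$.

\subsection{Poisson brackets}

Because $\D$ contains time derivatives, it contributes to the symplectic form obtained from the action:
\begin{equation}\label{Om}
\Omega=\int_{-\infty}^{x_0}\delta\vartheta[u]\,dx+\delta\vartheta_\D\big|_{x_0}+\int_{x_0}^\infty\delta\vartheta[v]\,dx,\qquad \vartheta_\D=F\delta u+G\delta v .
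\end{equation}
This form is closed. It is weakly non-degenerate on ${\cal M}$, because variations supported away from the defect are unconstrained, and a smooth variation orthogonal to all of them vanishes. Eliminating $u_t,v_t$ by \eqref{comb} gives, over $\mathfrak B$,
\[
\vartheta[v]-\vartheta[u]-\partial_x\vartheta_\D=-F\delta u_x-G\delta v_x-\left(3y(u_x+v_x)+2R\right)\delta y .
\]
The right side is minus the variation of $\frac12(u_x^2+4u_xv_x+v_x^2)+\frac32y^2(u_x+v_x)+2\int_0^yR$. Hence
\begin{equation}\label{omid}
\delta\vartheta[v]-\delta\vartheta[u]=\partial_x\,\delta\vartheta_\D .
\end{equation}
Now set
\begin{equation}\label{Hn}
{\cal H}_n=\frac{6\,Q_{n+3}}{n+3}-\frac{Q_{n+1}}{2(n+1)},
\end{equation}
and let $h_n^\D$ be the same combination of $d_{n+3}$ and $d_{n+1}$. Integrating \eqref{ham} over the two half-lines shows that $\delta{\cal H}_n+\iota_{X_n}\Omega$ is the value at $x_0$ of
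\[
\eta_n[u]+\delta h_n^\D+\iota_{X_n}\delta\vartheta_\D-\eta_n[v].
\]
By \eqref{ham}, \eqref{dn} and \eqref{omid}, this one-form is annihilated by $\partial_x$, so it vanishes by $(*)$. Thus ${\cal H}_n$ is the Hamiltonian of $X_n$, and \eqref{XQ} gives $\{{\cal H}_m,{\cal H}_n\}=0$.

\p In particular, $-{\cal H}_1$ and ${\cal H}_2$ are the total momentum and energy. As a check, for a defect at rest they equal $\frac14y^2-\frac32y^4$ and $\frac65y^5-\frac16y^3$, in agreement with the defect contributions in \cite{cz}.

\p To establish independence, add to a rest state a small non-zero perturbation with compact support away from the defect. To first order, a finite sum $\sum c_nX_n$ multiplies each Fourier mode by $g(b)-g(a)$, where $g(k)=\sum c_nk^n$. If it annihilates the perturbation, then $g(b)=g(a)$ on an arc of the irreducible conic \eqref{ab}, and hence on all of it. Then $g$ is a polynomial in $k^3-k/4$, so its degree is a multiple of three. Any finite set of the ${\cal H}_n$ with $n$ not divisible by three therefore has linearly independent differentials at such data.

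\subsection{Summary}\label{sum1}

Each cancellation above took place at the defect point, so the arguments apply unchanged to several defects.

\p {\it Consider any finite array of the defects \eqref{D}, with arbitrary positions, parameters and signs $\epsilon_j$. Let $Q_n$ be the integral of $r_n$ over the intervals between and outside the defects, plus $\epsilon_jd_n$ for each defect. Then every $Q_n$, $n\ge1$, is conserved by smooth solutions. The combinations \eqref{Hn} generate vector fields tangent to the phase space, and are in involution for the equal-time symplectic form of the action. Those with $n$ not divisible by three are functionally independent.}

\section{Solitons encountering defects}

\subsection{The transmission factor}

Linearise about a defect at rest, and put $u=e^{Kx+\omega t}$, $v=Tu$. The condition $B_1+B_2=0$ becomes $(1+T)K^2+(1-T)(\omega-2yK)=0$, so that
\begin{equation}\label{T1}
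T=\frac{b-y}{a-y}.
\end{equation}
For $\epsilon=-1$ the factor is inverted. For real $a,b$ this coincides with the soliton transmission factor of \cite{cz}, where no relation to the two-soliton factor was apparent. Comparing with \eqref{hirota} supplies one:
\[
S_{12}=\frac{T_1|_{y=b_2}}{T_1|_{y=a_2}} .
\]
A soliton thus delays another exactly as would two defects of opposite signs, resting at $b_2$ and $a_2$.

\subsection{A selection rule}

Consider a smooth solution that consists of solitons at early and late times. This means that, as $t\to\pm\infty$, the pair $(u_x,u_t)$ differs from a finite sum of solitons, receding from each other and from the defects, by a remainder tending to zero in $L^1$ with all its $x$-derivatives. The condition $B_1=0$ and continuity then force each $y_j$ to tend to a root of its cubic. By \eqref{solch}, in either limit
\[
Q_n=\sum_{\rm solitons}(b_i^n-a_i^n)+\sum_{\rm defects}\epsilon_j\,y_j^n .
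\]
A finitely supported measure is fixed by its moments, and the zeroth moment here is the constant $\sum\epsilon_j$. Hence
\begin{equation}\label{rule}
\sum_{\rm solitons}(\delta_{b_i}-\delta_{a_i})+\sum_{\rm defects}\epsilon_j\,\delta_{y_j}\quad\hbox{is the same at }t=\pm\infty .
\end{equation}
The rule holds separately at each level. At a level with three distinct real roots $k_1<k_2<k_3$, let $n_{ij}$ count the solitons with $(a,b)=(k_i,k_j)$. Those of type $12$ have velocity above $c/2$, those of type $23$ have velocity below $-c/2$, and those of type $13$ lie in between.

\p {\bf (i)} If the level differs from every $\zeta_j$, then $n_{12}+n_{13}$ and $n_{23}+n_{13}$ are conserved. The only changes allowed are the merging and splitting $13\leftrightarrow12+23$ that occur without defects. A lone soliton faster than $c/2$ keeps its velocity.

\p {\bf (ii)} At the level $\zeta$ of a single defect with $\epsilon=+1$, the conserved numbers are
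\[
n_{12}+n_{13}-\delta_{y,k_1},\qquad n_{23}+n_{13}+\delta_{y,k_3}.
\]
The defect behaves as a three-state system, with $k_i\to k_j$ for $i<j$ equivalent to absorbing a soliton of type $ij$. Left to itself it can emit at most two solitons, and two only in the transition $k_3\to k_1$, when they move in opposite directions. It can reflect a soliton by changing its type, for instance $13\to23$ with $k_1\to k_2$. These are the kinds of process discovered in \cite{cz}. For $\zeta\ne0$ all six transitions occur: \eqref{ex} takes $y$ from either root of smaller modulus to a root of larger modulus, and the symmetry $u(x,t)\leftrightarrow-v(-x,-t)$ about the defect gives the reverse.

\p {\bf (iii)} If $|\zeta|>1/(12\sqrt3)$, the cubic has only one real root. The defect then cannot change state, and it drops out of \eqref{rule}.

\section{General defects conserving momentum}

\subsection{The assumptions}

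Place a defect at $x=0$ between the Lagrangian densities
\begin{equation}\label{gen}
{\cal L}_u=\tfrac32u_t^2-U(u_x)-\tfrac12u_{xx}^2,\qquad
{\cal L}_v=\frac{v_t^2}{2\tilde c^{\,2}}-V(v_x)-\tfrac12v_{xx}^2 .
\end{equation}
The functions $U,V$ are smooth, and $U_n,V_n$ denote their $n$th derivatives at zero. It is assumed that $U_0=U_1=V_0=V_1=0$, $U_2=1$ and $V_2>0$. Up to a choice of units, this allows different media and arbitrary nonlinearities on the two sides. Put
\[
q=(u,\,u_x,\,v,\,v_x),\qquad p=\left(U'(u_x)-u_{xxx},\ u_{xx},\ v_{xxx}-V'(v_x),\ -v_{xx}\right).
\]
Let $\varphi=(\varphi_1,\dots,\varphi_r)$ be auxiliary fields living on the defect, with $r\geq0$. A \emph{local function} will mean a smooth function of $q$, $\varphi$ and finitely many of their time derivatives. The defect Lagrangian $\D$ is now any local function. Writing $W=\int\D\,dt$, with subscripts for variational derivatives, the sewing conditions are
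\begin{equation}\label{gsew}
p=W_q,\qquad W_\varphi=0 .
\end{equation}
The momentum $P$ carried by the bulk fields obeys $dP/dt=-\Phi$, where
\[
\Phi(q,p)=p_1q_2+p_3q_4+\tfrac12(p_2^2-p_4^2)+\tfrac32\dot q_1^2-\frac{\dot q_3^2}{2\tilde c^{\,2}}-U(q_2)+V(q_4).
\]
The defect \emph{conserves momentum} if $\Phi$ is a total time derivative by virtue of \eqref{gsew}. Precisely, there are to be local functions $N=(N_1,\dots,N_r)$ and $P_\D$ such that
\begin{equation}\label{mom}
\Phi(q,W_q)+N\cdot W_\varphi=\frac{dP_\D}{dt}
\end{equation}
identically. Then $P+P_\D$ is conserved. The defect has a \emph{regular rest state} if, after constant shifts of the fields:

\p {\bf (a)} $q=p=\varphi=0$ solves \eqref{gsew};

\noindent {\bf (b)} $P_\D$ has no linear term there;

\noindent {\bf (c)} for generic $\omega$, the linearised conditions \eqref{gsew} have no solution proportional to $e^{\omega t}$ with $q=p=0$ and $\varphi\neq0$.

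\p Condition (c) excludes gauge freedom in the auxiliary fields. Without auxiliary fields (c) is empty and (b) follows from \eqref{mom}, so only (a) is needed. The class includes \eqref{D}. It also includes any chain of such defects fused at one point, with the intermediate fields and their gradients serving as auxiliary fields.

\subsection{Moving the defect}\label{move}

The two field equations are Hamilton's equations for evolution in $x$,
\begin{equation}\label{xev}
\partial_xq=\Phi_p,\qquad \partial_xp=-\Phi_q ,
\end{equation}
and $W$ is the generating function of a canonical relation, as in \cite{ck,cz18}. Extend \eqref{xev} to the auxiliary fields by $\partial_x\varphi=N$. Let $\xi$ denote the variation $\delta q=\Phi_p(q,W_q)$, $\delta\varphi=N$. The variational derivatives of the left side of \eqref{mom} vanish. Since the second variation of $W$ is symmetric, this says that
\[
\xi W_q+\Phi_q(q,W_q)=0,\qquad \xi W_\varphi=0,
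\]
up to multiples of $W_\varphi$ and its time derivatives. Consequently, \emph{the $x$-derivatives of $p-W_q$ and $W_\varphi$ are linear combinations of these same expressions and their time derivatives.}

\p The rest state is a fixed point of this evolution. Indeed, by (b) the linear part of \eqref{mom} says that $N(0)\cdot W_\varphi$ has no linear term. By symmetry of the second variation, $q=p=0$, $\varphi=N(0)e^{\omega t}$ then solves the linearised conditions for every $\omega$. Hence $N(0)=0$ by (c).

\subsection{Linear waves}

Consider the linearised conditions with time dependence $e^{\omega t}$, as equations over the field $\mathbb F=\mathbb C(\omega)$. Write ${\bf u}=(u,u_x,u_{xx},u_{xxx})$ and similarly ${\bf v}$. There are $4+r$ equations for $8+r$ unknowns. By (c), the pairs $({\bf u},{\bf v})$ occurring in solutions form a subspace ${\cal R}\subset\mathbb F^4\oplus\mathbb F^4$ of dimension at least four.

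\p By symmetry of the second variation, solutions with frequencies $\omega$ and $-\omega$ satisfy
\begin{equation}\label{pair}
p\cdot q'-p'\cdot q=0 .
\end{equation}
This pairing is non-degenerate on each summand. So ${\cal R}$ has dimension exactly four and contains neither summand.

\p By section \ref{move}, ${\cal R}$ is invariant under $\partial_x$. On the two summands $\partial_x$ has characteristic polynomials $\Delta(K,\omega)$ and $K^4-V_2K^2+\omega^2/\tilde c^{\,2}$, both irreducible over $\mathbb F$. The intersection of ${\cal R}$ with either summand is a proper invariant subspace of it, and is therefore zero. Thus ${\cal R}$ is the graph of an invertible matrix $\Psi(\omega)$ that commutes with $\partial_x$. It follows that
\begin{equation}\label{media}
\tilde c^{\,2}=\tfrac13,\qquad V_2=1,
\end{equation}
and that $\Psi$ multiplies each wave $e^{Kx+\omega t}$ by a factor $T$, a non-zero rational function on the curve $\Delta=0$.

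\p This curve is rational. With $\varpi=e^{2\pi i/3}$ and $k(z)=(z+z^{-1})/2\sqrt3$, put $a=k(\varpi z)$ and $b=k(z/\varpi)$ in \eqref{ab}, so that
\begin{equation}\label{z}
K=\frac{z-z^{-1}}{2i},\qquad \omega=-\frac{z^2-z^{-2}}{4\sqrt3\,i}.
\end{equation}
Then $T$ is a rational function of $z$. The map $z\to1/z$ reverses both $K$ and $\omega$, and $z\to\varpi z$ permutes the three roots cyclically. For the waves $z$ and $1/z$, the left side of \eqref{pair} is $(T(z)T(1/z)-1)\,\partial\Delta/\partial K$. Hence
\begin{equation}\label{unit}
T(z)\,T(1/z)=1 .
\end{equation}
Finally, regarded as equations for $({\bf v},\varphi)$, the linearised conditions form a square system with trivial kernel over $\mathbb F$. They are therefore uniquely solvable outside a finite set of \emph{exceptional} frequencies.

\subsection{Interacting waves}\label{inter}

Take waves $z_i$ labelled by $i\in I=\{1,\dots,n-1\}$, where $n\geq3$, with commuting amplitudes satisfying $e_i^2=0$. For non-empty $J\subset I$, let $K_J$ and $\omega_J$ be the sums, and $e_J$ the product, over $J$. Expand every field in the form
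\[
u=\sum_Je_J\,u_J(x)\,e^{\omega_Jt}.
\]
Smooth functions act through their Taylor series, and only finitely many terms contribute. Suppose that no $\omega_J$ is exceptional. Then \eqref{gsew} determines ${\bf v}$ and $\varphi$ from ${\bf u}$, order by order:
\begin{equation}\label{order}
{\bf v}_J=\Psi(\omega_J)\,{\bf u}_J+\hbox{products of terms of lower order},
\end{equation}
and similarly for $\varphi_J$. This formal map is what is meant below by the action of the defect \emph{to all orders}.

\p If $u$ solves the left field equation for all $x$, then applying this map at each $x$ gives a solution $v$ of the right one. To see this, apply the map at $x=0$ only, and evolve $q,p,\varphi$ in $x$. Since $N(0)=0$, the coefficients obey a triangular system of linear differential equations. By section \ref{move}, the coefficients of $p-W_q$ and $W_\varphi$ obey a homogeneous linear system, so they stay zero. Uniqueness in \eqref{order} then proves the claim.

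\p Now choose $u_{\{i\}}=e^{K_ix}$, and suppose $\Delta(K_J,\omega_J)\neq0$ for all proper subsets $J$ with $|J|\geq2$. For these the field equation has unique solutions $u_J\propto e^{K_Jx}$. At the top order it reads
\begin{equation}\label{amp}
\Delta(\partial_x,\omega_I)\,u_I={\cal A}_n^U\,e^{K_Ix},\qquad
{\cal A}_n^U=U_n\,K_I\prod_{i\in I}K_i+\hat{\cal A}_n(U_3,\dots,U_{n-1}),
\end{equation}
with $\hat{\cal A}_3=0$. This defines the amplitude ${\cal A}_n^U$, and ${\cal A}^V_n$ is defined likewise. By \eqref{order}, each $v_J$ with $J\neq I$ is also proportional to $e^{K_Jx}$. So these $v_J$ form the corresponding solution for $V$, with $e_i$ replaced by $T(z_i)e_i$.

\p {\bf (i)} Suppose $\Delta(K_I,\omega_I)\neq0$, as holds for generic waves. Choosing $u_I\propto e^{K_Ix}$, the same conclusion holds for $v_I$. The four waves of a given generic frequency span the data ${\bf u}$. By induction on $n$, \emph{the action of the defect to all orders is therefore determined by $U$, $V$ and $T$.}

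\p {\bf (ii)} Suppose instead that $(K_I,\omega_I)=-(K(z_n),\omega(z_n))$ for some $z_n$, so that the waves are resonant, and that $\Delta_K=\partial\Delta/\partial K\ne0$ there. Then $u_I={\cal A}_n^U\,xe^{K_Ix}/\Delta_K$. In \eqref{order} only the first term can produce a factor of $x$, so
\[
v_I=\left(T(1/z_n)\,{\cal A}_n^U\,x/\Delta_K+{\rm const}\right)e^{K_Ix}.
\]
But $v_I$ obeys \eqref{amp} with source ${\cal A}_n^V\prod_{i\in I}T(z_i)$. Using \eqref{unit},
\begin{equation}\label{key}
{\cal A}_n^U={\cal A}_n^V\,\prod_{i=1}^nT(z_i).
\end{equation}

\p It remains to show that suitable resonances exist. The equations $\sum_1^n K(z_i)=\sum_1^n\omega(z_i)=0$ hold at $z_j=\eta\,e^{2\pi ij/n}$. For large $\eta$, the quantities $K$, $dK/dz$ and $\Delta_K$ are non-zero at each $z_j$, and the slopes $d\omega/dK\approx-z_j/\sqrt3$ are distinct. Near this point the solutions therefore form a connected complex manifold ${\cal Z}_n$ on which any $n-2$ of the $z_i$ are coordinates. No $\omega_J$ is constant on ${\cal Z}_n$, and for $2\leq|J|\leq n-2$ the map $(K_J,\omega_J)$ has rank two. So the assumptions above, and with them \eqref{key}, hold on a dense open subset of ${\cal Z}_n$.

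\subsection{Solving the resonance conditions}

Two facts are needed, both for $n\geq4$.

\p First, \emph{for cubic $U$ the amplitude ${\cal A}_n^U$ vanishes on ${\cal Z}_n$.} This is trivial if $U_3=0$. Otherwise rescale $u$ to obtain \eqref{bq}. At a generic point of ${\cal Z}_n$ no pair of waves is resonant, so all the $S_{ij}$ are finite. Then \eqref{hirota} provides a solution in which $u_I$ is a pure exponential, and the left side of \eqref{amp} vanishes.

\p Second, \emph{if $\prod_1^nT(z_i)$ is constant on ${\cal Z}_n$ then $T$ is constant.} Let the $z_i$ be the roots of
\[
f(z)=z^{n-1}(z-s)+w(1-sz).
\]
Then $\sum z_i=\sum z_i^{-1}=s$ and $\sum z_i^2=\sum z_i^{-2}=s^2$. By \eqref{z}, the roots lie in ${\cal Z}_n$ for $(s,w)$ near $(0,-\eta^n)$. Writing $T=C\prod_\beta(z-\beta)^{\mu_\beta}$ gives
\[
\prod_{i=1}^nT(z_i)=\pm\,C^n\prod_\beta f(\beta)^{\mu_\beta}.
\]
For $\beta\neq\pm1$, the $f(\beta)$ are irreducible polynomials in $(s,w)$, no two of them proportional. The remaining cases are $f(1)=(1-s)(w+1)$ and $f(-1)=(1+s)(w+(-1)^n)$. Thus each $f(\beta)$ has an irreducible factor dividing none of the others, and the product is constant only if every $\mu_\beta$ vanishes.

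\p There are now two cases.

\p {\bf (i) $T$ is constant.} By \eqref{unit}, $T=\pm1$, and changing the sign of $v$ if necessary makes $T=1$. Equations \eqref{amp} and \eqref{key} give $U_n=V_n$ for all $n$, by induction. By case (i) of section \ref{inter}, ${\bf v}={\bf u}$ to all orders.

\p {\bf (ii) $T$ is not constant.} Suppose $n\geq4$ is the least index for which $U_n$ or $V_n$ is non-zero. By the first fact, the terms $\hat{\cal A}_n$ vanish on both sides of \eqref{key}, leaving $U_n=V_n\prod T(z_i)$. Then both coefficients are non-zero and the product is constant, contradicting the second fact. Hence $U_n=V_n=0$ for all $n\geq4$.

\p For $n=3$, equation \eqref{key} reads
\[
U_3=V_3\,T(z)\,T(\varpi z)\,T(\varpi^2z).
\]
Either $U_3=V_3=0$, or the triple product is a constant. In the latter case \eqref{unit} shows that the constant equals its own inverse. Changing the sign of $v$ if necessary, it is $1$ and $U_3=V_3$.

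\p Let $T_{ij}$ be the value of $T$ at $(a,b)=(k_i,k_j)$, where $k_1,k_2,k_3$ are the roots at a generic level, and put $T_{ii}=1$. The triple product relation and \eqref{unit} together say that $T_{ij}T_{jl}=T_{il}$. As in the proof of Hilbert's Theorem 90, define
\[
g_j=\sum_{i=1}^3k_i^m\,T_{ij},\qquad\hbox{so that}\qquad g_l=g_j\,T_{jl}.
\]
Since the Vandermonde determinant is non-zero, one of $m=0,1,2$ gives $g_j\not\equiv0$. Moreover, $g_j$ is symmetric in the other two roots, so $g_j=g(k_j)$ for a single rational function $g$. Therefore
\begin{equation}\label{Tg}
T=\frac{g(b)}{g(a)} .
\end{equation}
The function $g$ has real coefficients, because $T$ has real coefficients as a function of $a$ and $b$.

\p Rescale the fields to obtain \eqref{bq}. Any complex $y$ is a rest state of \eqref{D} for $\zeta=y^3-y/4$. By \eqref{T1}, the factor \eqref{Tg} is that of a chain with one defect of sign $+1$ resting at each zero of $g$ and one of sign $-1$ at each pole, counted with multiplicity. The argument of section \ref{inter} is algebraic, so it applies to each link even for complex parameters. The chain and the given defect therefore act identically to all orders.

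\subsection{Summary}\label{sum2}

{\it Let a defect between the theories \eqref{gen}, with any local Lagrangian and any finite number of auxiliary fields, conserve momentum and have a regular rest state. Then $\tilde c^{\,2}=1/3$ and, after a change of sign of $v$ if necessary, $U$ and $V$ have the same Taylor series. Moreover, one of the following holds.}

\p {\bf (i)} {\it The defect is invisible: ${\bf v}={\bf u}$ to all orders.}

\noindent {\bf (ii)} {\it $U_n=0$ for all $n\geq3$.}

\noindent {\bf (iii)} {\it $U_3\ne0$ and $U_n=0$ for all $n\geq4$. The transmission factor is $g(b)/g(a)$ for a real rational function $g$, and the defect acts to all orders as a finite chain of the defects \eqref{D}, with parameters that are real or occur in complex conjugate pairs.}

\p For analytic $U$ and $V$, case (ii) is the linear equation and case (iii) is exactly the Boussinesq equation.

\p The nerve equation of \cite{hj,l} has $U_4\neq0$, so only case (i) is possible, whatever auxiliary fields are added. Without auxiliary fields even this is excluded, because \eqref{gsew} then leaves $q$ free and cannot impose $v=\pm u$. That equation therefore has no momentum-conserving type I defect with a rest state.

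\section{Concluding remarks}

For equations of the form \eqref{gen}, these results make precise the expectation that momentum conservation and integrability go together. A defect that conserves momentum and acts non-trivially on small nonlinear waves singles out the Boussinesq equation. Its action is then built from the defects of \cite{cz}, and those defects preserve the whole hierarchy. A model of a synapse based on the perturbed equation must exchange momentum with its surroundings, or be invisible to small waves, or fall outside the assumptions of section 5.

\p The results have limits. Integrability has been proved in the sense of infinitely many independent commuting charges. Completeness of the charges and well-posedness of the initial value problem have not been addressed. The selection rule assumes that no radiation is present at early or late times.

\p The classification concerns perturbation theory about a rest state, and some such restriction is unavoidable. For example, two fused defects of opposite signs resting at the same root have $T=1$. Yet if their cubic has another real root, the pair has other rest states in which it is visible. It has also not been shown that a complex conjugate pair of links can always be described by a real Lagrangian.

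\p Finally, the derivation of \eqref{key} used little beyond locality and an irreducible dispersion curve. It would be interesting to apply it to relativistic models, and in particular to the affine Toda theories for which no momentum-conserving defect was found in \cite{bb}.

\end{document}
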